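\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath}
\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\HH{{\mathbb H}}
\def\EE{{\mathbb E}}
\def\area{\operatorname{Area}}
\def\arcsinh{\operatorname{arcsinh}}

\title[Wedges of Loops and Point-Pushing Maps]{Wedges of Loops and the Least Dilatation of a Point-Pushing Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pushing a point of a surface around a filling loop $\gamma$ produces a pseudo-Anosov map. Dowdall bounded its dilatation below by the fifth root of the self-intersection number $i(\gamma)$, which left the optimal exponent undetermined. We show that this exponent is $1$: the dilatation is at least $c\,i(\gamma)$, where $c>0$ depends on neither the loop nor the surface. The bound is sharp up to a constant factor on every closed surface of genus at least two. As in Cahn's refinement of the Turaev cobracket, we record each double point by a wedge of two loops, so that no two double points can cancel. We also show that the least entropy of a pseudo-Anosov pure braid with $n$ strands on a closed surface of genus $g$ has order $1+\log\lceil g/n\rceil$. This closes the gap between the bounds of Loving.
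\end{abstract}

\section{Introduction}
\noindent Throughout, $S$ is a connected oriented surface of negative Euler characteristic, either closed or with finitely many punctures. We write $a\lesssim b$ when $a\le Cb$ for an absolute constant $C$. In particular, $C$ does not depend on $S$.

Dragging a point $p\in S$ around a loop $\gamma\in\pi_1(S,p)$ defines a mapping class of $(S,p)$, the \emph{point-pushing map} along $\gamma$. Kra \cite{Kra} showed that it is pseudo-Anosov exactly when $\gamma$ fills $S$. Let $\lambda_\gamma$ be its dilatation, and let $i(\gamma)$ be the least number of double points of a generic loop freely homotopic to $\gamma$. Dowdall \cite{Dowdall} proved that, for primitive filling loops,
$$(i(\gamma)+1)^{1/5}\le\lambda_\gamma\le 9^{i(\gamma)}.$$
He also gave examples, on a fixed closed surface, in which $\lambda_\gamma$ is at most a constant times $i(\gamma)$. So the best exponent in the lower bound lies between $1/5$ and $1$. In this paper we determine it.

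\begin{thm}\label{main}
There is an absolute constant $c>0$ such that $\lambda_\gamma\ge c\,i(\gamma)$ for every surface $S$ and every filling loop $\gamma$ on $S$. On each closed surface of genus at least two there are filling loops with $i(\gamma)\to\infty$ for which $\lambda_\gamma/i(\gamma)$ stays bounded.
\end{thm}

The proof starts from an idea of Cahn \cite{Cahn}. A double point cuts a curve into two loops. The Turaev cobracket \cite{Turaev} keeps only their free homotopy classes, and Chas \cite{Chas} found that the resulting terms can cancel. Cahn's operation $\mu$ keeps the two loops glued together, and she used the uniqueness of geodesics to show that the terms from transverse crossings of a geodesic then survive.

We use a based version of these wedges. It assigns to each double point a different lift of $p$ to the hyperbolic plane. A winding number argument shows that, on average, the image of a random arc under the point-pushing map encloses a definite proportion of that many lifts. A length--area estimate shows that it encloses $O(\lambda_\gamma)$ of them. Choosing the arc at random is what makes $c$ independent of $S$.

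Theorem \ref{main} also bounds the entropy forced by a single periodic orbit.

\begin{thm}\label{entropy}
Let $\varphi$ be a homeomorphism of a closed surface $S$ which is isotopic to the identity. Suppose $\varphi^q(p)=p$, and let $\alpha$ be the free homotopy class traced by $p$ under the $q$-fold isotopy. If $\alpha$ is not a power of a simple class, then
$$h_{\rm top}(\varphi)\ge \frac1q\log\big(c\,i(\alpha)\big).$$
\end{thm}

In the final section we push several points at once. That argument uses the length--area method but not the wedges. Let $L_{g,n}$ be the least value of $\log\lambda$ among pseudo-Anosov pure braids with $n$ strands on the closed surface of genus $g\ge2$. Loving \cite{Loving} proved that there are absolute constants $a,b>0$ with
\begin{equation}\label{loving}
a+a\log\left\lceil \frac{\log g}{n}\right\rceil\le L_{g,n}\le b+b\log\left\lceil \frac gn\right\rceil .
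\end{equation}
For fixed $n$ the two sides grow like $\log\log g$ and $\log g$. We show that the upper bound has the correct order.

\begin{thm}\label{braids}
Let $S$ be closed of genus $g\geq 2$, and let $P\subset S$ consist of $n\ge1$ points. If $f$ is pseudo-Anosov on $S-P$ with dilatation $\lambda$, and is isotopic to the identity on $S$, then
$$\frac{g/n}{\log(g/n+2)}\lesssim\lambda^2.$$
Consequently $1+\log\lceil g/n\rceil\lesssim L_{g,n}\lesssim 1+\log\lceil g/n\rceil$.
\end{thm}

Several earlier results are close to ours. Chor and Meiwes \cite{ChorMeiwes} proved entropy bounds of the shape of Theorem \ref{entropy}, with a coefficient smaller than $1$ in front of the logarithm. They used the forcing theory of Le Calvez and Tal, and they also related orbit growth to a variant of the Turaev cobracket. The order of $L_{g,1}$ was already known to be $\log g$, by Dowdall's lower bound and examples of Aougab and Taylor \cite{AougabTaylor}. To our knowledge, these and the bounds quoted above were the best available. We do not optimize $c$, so for small $i(\gamma)$ the earlier bounds remain stronger.

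Labelling double points by elements of the fundamental group goes back to Turaev \cite{TuraevIntersection} and to Turaev and Viro \cite{TuraevViro}. Lemma \ref{shift} is a weak form of Teichm\"uller's displacement theorem \cite{Teich}, which also appears in the work of Kra and Loving. The length--area method is classical.

\section{Point-Pushing Maps, Wedges, and Random Loops}

\subsection{Point-Pushing Maps}
Put $G=\pi_1(S,p)$. Given a complete hyperbolic metric of finite area on $S$, we let $G$ act on the universal cover $\HH$ and fix a lift $x$ of $p$. The lift at $x$ of a loop in the class $g$ ends at $gx$. We call the points of $Gx$ \emph{marked points}.

Let $f$ represent the point-pushing map along $\gamma$. For any smooth loop $u$ in the class $\gamma$, there is an isotopy $f_t$ from the identity to $f$ with $f_t(p)=u(t)$. It lifts to an isotopy $F_t$ of $\HH$ which starts at the identity and commutes with $G$. The map $F=F_1$ satisfies $F(gx)=g\gamma x$. On $G$, the map $f$ induces conjugation by $\gamma^{\pm1}$.

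We will need the following standard facts.
\begin{enumerate}
\item A pseudo-Anosov map $f$ with dilatation $\lambda$ is smooth off a finite set. Stretching its flat structure gives conformal structures $X_t$, $t\in\mathbb R$, which extend over the marked points. The map $f$ is $\lambda^2$-quasiconformal on each $X_t$, and it takes $X_t$ conformally to $X_{t'}$ with $|t-t'|=\log\lambda$. No map in its class is $K$-quasiconformal with $K<\lambda^2$ for any conformal structure \cite{Bers}.
\item Pulling back a $1$-form by a $K$-quasiconformal map, or by its inverse, multiplies the $L^2$ norm by at most $\sqrt K$.
\item Two elements of $G$ which do not commute generate a free group of rank two. Each nontrivial element lies in a unique maximal cyclic subgroup, which is its own normalizer. An essential simple loop at $p$ generates a maximal cyclic subgroup.
\item If $g,h\in G$ do not commute, then $\sinh\frac{d(x,gx)}2\,\sinh\frac{d(x,hx)}2\ge1$ \cite[Theorem 8.3.1]{Beardon}.
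\end{enumerate}

\subsection{The Wedge at a Double Point}
Let $u:[0,1]\to S$ be a loop in the class $\gamma$, and let $\tilde u$ be its lift from $x$ to $\gamma x$. A \emph{double point} of $u$ is a pair $0<s<t<1$ with $u(s)=u(t)$. Its \emph{label} is the element $g\in G$ with
$$\tilde u(s)=g\tilde u(t).$$
Carry the two loops formed at the double point back to $p$ along $u|_{[0,s]}$. They become $g^{-1}$ and $g\gamma$. Thus the label determines the wedge $g^{-1}\bullet g\gamma$, and Cahn's $\mu$ is a signed sum of the free homotopy classes of these wedges and their transposes.

The next lemma is the based form of her non-cancellation theorem. We call a geodesic loop at $p$ \emph{generic} if its lift has no marked point in its interior.

\begin{lem}\label{labels}
Let $u$ be a generic geodesic loop in the class $\gamma\neq1$, and let $A\subset G$ be the set of labels of its double points. Then distinct translates of $\tilde u$ meet at most once, and they are transverse if they meet at interior points. Distinct double points have distinct labels, and $|A|\ge i(\gamma)$.
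\end{lem}
\noindent\textit{Proof.} Suppose two geodesic segments meet twice, or are tangent at interior points. Then they overlap along an interval. For translates of $\tilde u$, genericity forces the two segments to be equal. Since $G$ is torsion free, no nontrivial element preserves a segment. This proves the first claim.

The label $g$ now determines the point $\tilde u\cap g\tilde u$, and hence the pair $(s,t)$. Finally, rounding the corner of $u$ at $p$ and separating multiple points gives a generic loop with exactly $|A|$ double points. \qed

\subsection{A Random Loop at $p$}\label{random}
We say that $p$ is \emph{thick} if $d(x,gx)\ge 3/2$ for all $g\ne1$. Assume this for the rest of the section.

Let $D$ be the Dirichlet polygon centered at $x$, with polar coordinates $(\rho,\vartheta)$. We also regard $\rho$ and $\vartheta$ as functions defined almost everywhere on $S$. The polygon $D$ is convex and contains the disc $\rho\le3/4$. We have $|d\vartheta|=1/\sinh\rho$.

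Choose a direction $\theta$ uniformly at random. Almost surely the ray from $x$ in this direction reaches an interior point $y$ of a side of $D$. That side lies on the bisector of $x$ and $zx$ for some $z\in G$. Define the \emph{random edge}
$$e=[x,y]\cup[y,zx].$$
It projects to a simple loop at $p$ in the class $z$, made of two radii of $D$. The first radius has direction $\theta$. The direction of the second is also uniformly distributed, because reflection in the bisector exchanges $x$ and $zx$ and fixes the side.

Primes will denote an independent copy of this construction. Almost surely the projections of $e$ and $e'$ meet only at $p$. Hence at most four translates of $e'$ meet $e$.

\begin{lem}\label{expand}
Every finite set $A\subset G$ satisfies $|A|\le6\,\EE|A\setminus zA|$ and $|A|\le6\,\EE|A\setminus Az|$.
\end{lem}
\noindent\textit{Proof.} A geodesic at distance $a\ge3/4$ from $x$ subtends an angle $2\arccos(\tanh a)<2\pi/3$. So for each $g$, the probability that $z=g^{\pm1}$ is less than $2/3$. By Fact (3), $z$ and $z'$ commute only if $z'=z^{\pm1}$. Thus with probability at least $1/3$ they generate a free group of rank two.

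In that event, joining each $h\in G$ to $zh$ and to $z'h$ defines a forest. The subgraph spanned by $A$ has $2|A|-|A\setminus zA|-|A\setminus z'A|$ edges, and this is at most $|A|$. Therefore $|A|\le|A\setminus zA|+|A\setminus z'A|$. Taking expectations gives the first inequality. The second is proved in the same way. \qed

\begin{lem}\label{crofton}
Let $u$ be a generic geodesic loop at $p$ of length $d>0$. Let $M(e)$ be the number of $h\in G$ for which $he$ meets $\tilde u$. Then $\EE M(e)\lesssim d$.
\end{lem}
\noindent\textit{Proof.} At most four translates of $e$ contain an endpoint of $\tilde u$, and $d\ge3/2$. The expected number of other intersections is at most $\frac1\pi\int_u|d\vartheta|$.

We estimate this integral in each translate of $D$. In $D$ and $\gamma D$ the segment $\tilde u$ is radial and contributes nothing. Any other translate meets $\tilde u$ in a single segment. If this segment stays at distance at least $1/4$ from the center, then $|d\vartheta|\le 4$ along it. Otherwise it has length at least $1$ and subtends an angle less than $\pi$. In both cases it contributes at most four times its length. \qed

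\section{Proofs of Theorems}
\noindent We first find a metric in which $p$ is thick, and then prove two estimates for quasiconformal maps. These combine with Lemma \ref{labels} to give Theorem \ref{count}. The inequality of Theorem \ref{main} and Theorem \ref{entropy} follow as corollaries.

\subsection{Choosing the Metric}
\begin{lem}\label{metric}
Let $\gamma$ fill $S$, and let $f$ be the pseudo-Anosov representative of the point-pushing map. There is a complete hyperbolic metric of finite area on $S$ for which $f$ is $4\lambda_\gamma^2$-quasiconformal, $p$ is thick, and the geodesic loop in the class $\gamma$ is generic.
\end{lem}
\noindent\textit{Proof.} Let $m_t$ be the hyperbolic metric of the conformal structure $X_t$ on $S$, with $p$ filled in. Call $g\ne1$ \emph{short} at time $t$ if its geodesic loop at $p$ has $m_t$-length less than $2\arcsinh1$.

Suppose there are short elements at every time. By Facts (3) and (4), those at time $t$ lie in one maximal cyclic subgroup $C_t$. Lengths vary continuously with $t$, so $C_t$ is locally constant, and hence equal to a fixed subgroup $C$. Since $f$ is an isometry from $m_t$ to $m_{t'}$ which fixes $p$, we have $f_*C=C$. Thus $\gamma$ normalizes $C$, and so $\gamma\in C$. But the shortest geodesic loop at $p$ is simple, so it generates $C$. Then $\gamma$ is a power of a simple loop, and does not fill.

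We can therefore fix a metric $m_t$ with $d(x,gx)\ge2\arcsinh1>3/2$ for all $g\ne1$. It remains to make the geodesic loop generic. For $g\ne1,\gamma$, consider the real analytic function
$$w\longmapsto d(w,gw)+d(gw,\gamma w)-d(w,\gamma w)$$
on $\HH$. It vanishes exactly when $gw\in[w,\gamma w]$. Suppose it vanishes identically. Then $g$ preserves the axis of $\gamma$. For $w$ off this axis, $w$, $gw$ and $\gamma w$ are three distinct points of an equidistant curve. Such points are not collinear, a contradiction.

So there are points $w$ arbitrarily close to $x$ at which none of these functions vanishes. Pull back $m_t$ by a diffeomorphism which is supported in a small disc, is $C^1$-close to the identity, and takes $p$ to the projection of $w$. The new metric has all three properties. \qed

\subsection{Two Estimates for Quasiconformal Maps}
From here until the end of the proof of Theorem \ref{count}, we assume that $p$ is thick. We let $f$ be a $K$-quasiconformal representative of the point-pushing map along $\gamma\neq1$ which is a local diffeomorphism off a finite set.

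\begin{lem}\label{shift}
$d(x,\gamma x)\le\pi\sqrt K$.
\end{lem}
\noindent\textit{Proof.} The quasiconformal map $F$ extends continuously to the circle at infinity. It commutes with $G$, so it fixes the endpoints of all axes, and hence fixes the circle pointwise.

Identify $\HH$ with the strip $0<\operatorname{Im}w<\pi$ so that $x=i\pi/2$ and $\gamma x=d+i\pi/2$, where $d=d(x,\gamma x)$. Let $v$ be the function which equals $0$ for $\operatorname{Re}w\le0$, equals $1$ for $\operatorname{Re}w\ge d/2$, and is linear in between. Its Dirichlet energy is $2\pi/d$. By Fact (2), the energy of $v\circ F^{-1}$ is at most $2\pi K/d$.

The function $v\circ F^{-1}$ vanishes on the image of the ray from $x$ to $-\infty$, which is a path from $\gamma x$ to $-\infty$. So on each vertical segment with $d/2<\operatorname{Re}w<d$, it vanishes somewhere and equals $1$ at both ends. By the Cauchy--Schwarz inequality its energy is at least $\frac d2\cdot\frac4\pi$. Comparing the two bounds gives $d^2\le\pi^2K$. \qed

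\begin{lem}\label{lengtharea}
Let $N(e,e')$ be the number of $h\in G$ for which $he'$ meets $F(e)$. Then $\EE N(e,e')\lesssim\sqrt K$.
\end{lem}
\noindent\textit{Proof.} The form $d\vartheta$ is not square integrable at $p$, so we first replace the ends of the edges by circles. Choose $r$ uniformly in $[1/4,1/2]$. Let $Q$ be the union of $e$ with the closed discs of radius $r$ about its endpoints. Let $\Gamma$ be $Q$ with the two open discs removed. Thus $\Gamma$ consists of two circles joined by an arc. Define $Q'$ and $\Gamma'$ from $e'$ and an independent radius $r'$.

We claim that if $F(\Gamma)$ misses $h\Gamma'$, then $F(Q)$ misses $hQ'$. The connected set $F(\Gamma)$ lies either outside $hQ'$ or inside one of its discs. In the second case that disc contains all of $F(Q)$, and hence two marked points, which is impossible. So $F(\Gamma)$ lies outside $hQ'$. By the same reasoning $h\Gamma'$ lies outside $F(Q)$. The connected set $hQ'$ therefore misses the frontier of $F(Q)$ and is not contained in $F(Q)$. This proves the claim.

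Let $\bar\Gamma$ and $\bar\Gamma'$ be the projections to $S$. Each projection is at most two-to-one, so
$$N(e,e')\le4\,|f(\bar\Gamma)\cap\bar\Gamma'|.$$
The set $\bar\Gamma$ lies in the union of one level set of $\rho$ and two level sets of $\vartheta$ in the region $\rho\ge1/4$. Each of the three levels is uniformly distributed. Put
$$\omega_1=d\rho\cdot\mathbf 1_{\{1/4\le\rho\le1/2\}},\qquad \omega_2=d\vartheta\cdot\mathbf 1_{\{\rho\ge1/4\}}.$$
Almost surely no intersection lies on the image of $\partial D$, on its image under $f$, or at a singular value of $f$. The area formula, the Cauchy--Schwarz inequality and Fact (2) give
$$\EE\,|f(\bar\Gamma)\cap\bar\Gamma'|\lesssim\sum_{j,k}\int_S\big|(f^{-1})^*\omega_j\wedge\omega_k\big|\le\sqrt K\,\big(\|\omega_1\|_2+\|\omega_2\|_2\big)^2 .$$
Finally $\|\omega_1\|_2^2$ is at most the area of a disc of radius $1/2$, and
$$\|\omega_2\|_2^2\le2\pi\int_{1/4}^\infty\frac{d\rho}{\sinh\rho}<\infty .$$
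Neither bound depends on $S$. \qed

\subsection{Counting the Wedges}
\begin{thm}\label{count}
If the geodesic loop $u$ in the class $\gamma$ is generic, then the set $A$ of labels of its double points satisfies $|A|\lesssim\sqrt K$.
\end{thm}
\noindent\textit{Proof.} Choose the isotopy so that $F_t(x)=\tilde u(t)$. Fix for the moment the edge $e$ from $x$ to $zx$, and form the closed curves
$$\Lambda_t=e\cdot z\tilde u|_{[0,t]}\cdot F_t(e)^{-1}\cdot\big(\tilde u|_{[0,t]}\big)^{-1}.$$
Let $B$ be the set of $h\in G$ such that $hx$ is not on $\Lambda_1$ and $\Lambda_1$ has odd winding number about $hx$. This set is finite.

\noindent\textbf{Step 1: $|A\setminus zA|\le|B|+M(e)$.} Let $g\in G$ be such that $g\tilde u$ misses $e$. This excludes exactly $M(e)$ elements, among them $1$ and $z$. We follow the winding number of $\Lambda_t$ about the moving point $y_t=g\tilde u(t)=F_t(gx)$.

The winding number is zero at $t=0$, and can change only when $y_t$ lies on $\Lambda_t$. The point $y_t$ is never on $e$. It is never on $F_t(e)$, because $gx\notin e$. So the only possibilities are
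$$y_t=\tilde u(s)\qquad\text{or}\qquad y_t=z\tilde u(s),\qquad\text{with }s\le t.$$
Here $s\ne t$, since $g\neq1,z$. Also $s\ne0$, since $g\tilde u$ misses $e$. Genericity then gives $t\ne1$.

The first possibility therefore occurs exactly when $g\in A$, and the second exactly when $g\in zA$. By Lemma \ref{labels}, each occurs at most once and is a transverse crossing, so each changes the winding number by $\pm1$. If $g\in A\setminus zA$, the winding number of $\Lambda_1$ about $y_1=g\gamma x$ is thus $\pm1$, and $g\gamma\in B$. This proves the inequality.

\noindent\textbf{Step 2: $|B|\le6\,\EE'\big(4+2M(e')+N(e,e')\big)$,} where $\EE'$ averages over $e'$ alone. If $h\in B\setminus Bz'$, then the edge $hz'^{-1}e'$ has exactly one endpoint in $Bx$. Its other endpoint is on $\Lambda_1$ or has even winding number, so the edge meets $\Lambda_1$.

At most four translates of $e'$ meet $e$. Exactly $M(e')$ of them meet $\tilde u$, the same number meet $z\tilde u$, and $N(e,e')$ meet $F(e)$. The inequality now follows from the second part of Lemma \ref{expand}.

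\noindent\textbf{Step 3.} We average over $e$ and apply the first part of Lemma \ref{expand}:
$$|A|\le6\,\EE|A\setminus zA|\lesssim1+\EE M(e)+\EE N(e,e').$$
Lemmas \ref{crofton} and \ref{shift} give $\EE M(e)\lesssim\sqrt K$, and Lemma \ref{lengtharea} bounds the last term. \qed

\begin{cor}\label{cor1}
If $\gamma$ fills $S$, then $i(\gamma)\lesssim\lambda_\gamma$.
\end{cor}
\noindent\textit{Proof.} In the metric of Lemma \ref{metric}, Theorem \ref{count} applies with $K=4\lambda_\gamma^2$. By Lemma \ref{labels}, $i(\gamma)\le|A|\lesssim\lambda_\gamma$. \qed

This is the first assertion of Theorem \ref{main}. The second is proved in Section \ref{example}.

\begin{cor}
Theorem \ref{entropy} holds, with the constant $c$ of Theorem \ref{main}.
\end{cor}
\noindent\textit{Proof.} Relative to $p$, the map $\varphi^q$ represents the point-pushing map along a loop $\gamma$ in the class $\alpha$. After an isotopy of $\gamma$, we may assume that it lies in an incompressible subsurface $R$ which it fills. Since $\alpha$ is not a power of a simple class, $\chi(R)<0$.

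The mapping class is supported in $R$. On the interior of $R$, regarded as a punctured surface, it is the pseudo-Anosov point-pushing map along $\gamma$. The self-intersection number of $\gamma$ in $R$ is at least $i(\alpha)$, so by Corollary \ref{cor1} the dilatation is at least $c\,i(\alpha)$.

The entropy of a homeomorphism is at least the logarithm of the dilatation of any pseudo-Anosov component of its class relative to a finite invariant set \cite{Boyland}. Hence $q\,h_{\rm top}(\varphi)=h_{\rm top}(\varphi^q)\ge\log(c\,i(\alpha))$. \qed

\section{An Example}\label{example}
\noindent We now check that a linear bound is the best possible. Loops which spiral around a simple curve were used for this purpose by Dowdall \cite{Dowdall}, and we include the argument for completeness. Constants in this section may depend on the choices made, but not on $k$.

Fix a closed hyperbolic surface $S$, a filling closed geodesic $\beta$, and a simple closed geodesic $\alpha$ which crosses $\beta$ at $p$. For a large fixed $m$, put
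$$\gamma_k=\beta^m\alpha^k.$$
This broken geodesic has long segments and a fixed angle at its corners. So for all large $k$ the closed geodesic in its class contains two disjoint parameter intervals of the following kind. The first is $C^1$-close to several periods of $\beta$. The second is $C^1$-close to $k-O(1)$ periods of $\alpha$.

By compactness, every complete geodesic on $S$ crosses $\beta$ somewhere at an angle bounded below. If $m$ is large, every complete geodesic then crosses the first arc, so $\gamma_k$ fills. In particular the first arc crosses $\alpha$, and so it crosses the second arc at least $k-O(1)$ times. Thus $i(\gamma_k)\ge k-O(1)$.

The push along $\alpha^k$ is represented by a shear of slope $O(k)$ in a fixed annulus about $\alpha$. This map is $O(k^2)$-quasiconformal. Composing it with a fixed diffeomorphism representing the push along $\beta^m$, and applying Fact (1), we get $\lambda_{\gamma_k}=O(k)$. This completes the proof of Theorem \ref{main}.

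It follows that on every closed surface, the least value of $\log\lambda_\gamma$ among filling loops with $i(\gamma)\ge k$ is $\log k+O(1)$.

\section{Pushing Several Points}
\noindent The strands of a pseudo-Anosov braid may all be null-homotopic, so their wedges in $S$ can carry no information. To prove Theorem \ref{braids} we instead apply the length--area method to a neighborhood of the marked points.

In this section $S$ is closed of genus $g$. We give it a hyperbolic metric for which $f$ is $\lambda^2$-quasiconformal, and we put
$$E=n\log(g/n+2).$$
A connected subset of $S$ is \emph{essential} if it contains a loop which is not null-homotopic in $S$. We write $\ell$ for length.

\begin{lem}\label{graph}
There is a finite union $Z\supset P$ of geodesic segments such that each component of $Z$ is essential and meets $P$, and the $1$-neighborhood of $Z$ has area $\lesssim E$.
\end{lem}
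\noindent\textit{Proof.} We start with $P$ and add segments in rounds. Suppose $m\ge1$ components are not yet essential, and choose a point of $P$ in each. Let $r$ be the radius of a hyperbolic disc of area $2\area(S)/m$. Then $r\lesssim\log(g/m+2)$.

Call a chosen point \emph{isolated} if its open ball of radius $r$ is embedded and disjoint from the other balls. By comparing areas, at most $m/2$ of the points are isolated. At each of the others, add a geodesic segment of length less than $2r$ which is an essential loop or ends at another chosen point.

A component which is still not essential contains an isolated point or at least two of the other chosen points. So at most $3m/4$ such components remain, and after $j$ rounds there are at most $(3/4)^jn$. The function $m\log(g/m+2)$ is increasing in $m$. Hence we use at most $4n$ segments, of total length
$$\lesssim\sum_{j\ge0}(3/4)^j\,n\,\big(\log(g/n+2)+j\big)\lesssim E.$$
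The $1$-neighborhood of a segment of length $l$ has area $\lesssim l+1$. \qed

\begin{lem}\label{hull}
Let $U\subset S$ be a compact subsurface with piecewise smooth boundary and essential components. Let $\hat U$ be the union of $U$ with its complementary discs. Then
$$2\pi|\chi(\hat U)|\le\area(U)+2\ell(\partial U)\qquad\text{and}\qquad\area(U)\le2\pi|\chi(\hat U)|+\ell(\partial U).$$
\end{lem}
\noindent\textit{Proof.} A disc in $S$ lifts to $\HH$, so its area is at most its perimeter. It therefore suffices to show that each component $R$ of $\hat U$ satisfies
$$\big|\area(R)-2\pi|\chi(R)|\big|\le\ell(\partial R).$$
This is clear if $R=S$. Otherwise $R$ is incompressible, and we lift it to the cover corresponding to $\pi_1R$. The convex core of this cover has area $2\pi|\chi(R)|$. The cover is not compact, so the difference of the two areas is the total signed area swept out by homotopies from the curves of $\partial R$ to their geodesics.

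In Fermi coordinates about such a geodesic, the area form is $d(\sinh\rho\,dt)$. The form $\sinh\rho\,dt$ has norm less than $1$ and vanishes on the geodesic. By Stokes' theorem, each signed area is at most the length of the corresponding curve in absolute value. \qed

\noindent\textit{Proof of Theorem \ref{braids}.} Take $Z$ from Lemma \ref{graph}. Choose a smooth function $v:S\to[0,1]$ with $|\nabla v|\le2$ which is $0$ near $Z$ and is $1$ outside the $1$-neighborhood of $Z$. For $0<s<1$, let $Y_s$ be the union of those components of $\{v\le s\}$ which meet $Z$. Then $\area(Y_s)\lesssim E$. The coarea formula, the Cauchy--Schwarz inequality and Fact (2) give
$$\int_0^1\ell(\partial Y_s)\,ds\lesssim E,\qquad
\int_0^1\ell(f\partial Y_s)\,ds\le\sqrt{\area(S)}\;\lambda\,\|dv\|_2\lesssim\lambda\sqrt{gE}.$$

Put $T=E+\lambda\sqrt{gE}$. We can choose generic $s$ and $s'$ so that $\partial Y_s$ and $f\partial Y_{s'}$ are smooth and transverse, with
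$$\ell(\partial Y_s)+\ell(\partial Y_{s'})+\ell(f\partial Y_{s'})\lesssim T.$$
The first inequality of Lemma \ref{hull} gives $|\chi(\hat Y_{s'})|\lesssim T$. The second, applied to $fY_{s'}$, then gives $\area(fY_{s'})\lesssim T$.

Now let $U=Y_s\cup fY_{s'}$. Applying the first inequality again, we get $|\chi(\hat U)|\lesssim T$. Every component of $\hat U$ meets $P$, so there are at most $n$ components. Hence $b_1(\hat U)\lesssim T$.

We claim that $b_1(\hat U)\ge g$. Suppose not. The image of $H_1(S-\hat U;\mathbb R)$ in $H_1(S;\mathbb R)$ is the annihilator of the image of $H_1(\hat U;\mathbb R)$ under the intersection form. It has dimension greater than $g$, so it is not isotropic. Thus $S-\hat U$ contains simple closed curves $\alpha$ and $\beta$ which cross exactly once.

The curves $\alpha$, $\beta$ and $f^{-1}\alpha$ all miss $Z$, and $f^{-1}\alpha$ is isotopic to $\alpha$ in $S$. A bigon between $\alpha$ and $f^{-1}\alpha$ contains no component of $Z$, because these components are essential. So we can make the two curves disjoint by an isotopy in $S-Z$ \cite[Section 1.2]{FarbMargalit}.

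They then bound an annulus in $S$. A component of $Z$ inside this annulus would contain a loop homotopic to a nonzero power of $\alpha$ and disjoint from $\beta$, which is impossible. So the annulus misses $P$, and $f$ fixes the isotopy class of $\alpha$ in $S-P$. This contradicts the fact that $f$ is pseudo-Anosov, and proves the claim.

We have shown that $g\lesssim E+\lambda\sqrt{gE}$. Since $\lambda>1$, it follows that $g/E\lesssim\lambda^2$, which is the first assertion.

In particular $L_{g,n}\ge\frac13\log(g/n)$ once $g/n$ exceeds an absolute constant. For smaller $g/n$, the left side of \eqref{loving} gives $L_{g,n}\ge a$. The upper bound is the right side of \eqref{loving}. \qed

\end{document}
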